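\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\PF{{\rm PF}}
\def\PPF{{\rm PPF}}
\def\PQSym{{\bf PQSym}}
\def\CQSym{{\bf CQSym}}
\def\PBT{{\bf PBT}}
\def\F{{\bf F}}
\def\un{{\bf 1}}
\def\K{{\mathbb K}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\SG{{\mathfrak S}}
\def\D{{\mathcal D}}
\def\cP{{\mathcal P}}
\def\cB{{\mathcal B}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}

\title{The derived category of parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the parking functions of length $n$, ordered componentwise, form
a poset which is derived equivalent to a product of $n-1$ chains with $n+1$
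elements. The formula $(n+1)^{n-1}$ thus comes from an equivalence of
categories. In particular, this poset is fractionally Calabi--Yau, and its
derived category is the Fukaya--Seidel category of a Fermat polynomial. The
theorem extends to prime and rational parking functions, and to cars of
generic real lengths. It yields an operator of order $n+2$ on the $n$th
component of the Hopf algebra of parking functions, which commutes with the
symmetric group and whose character is computed.

The same method shows that $(\PP^{b-1})^n$ has an $\SG_n$-invariant
rectangular Lefschetz decomposition of length $b$ if and only if $n$ and $b$
are coprime.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

The bases of combinatorial Hopf algebras often carry partial orders, and these
may contain much more information than the algebras themselves. The standard
example is the Loday--Ronco algebra $\PBT$ of binary trees, with the Tamari
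order. Chapoton \cite{Ch1} related the Coxeter transformation of this order to
the anticyclic structure of the dendriform operad, and deduced that it is
periodic. Rognerud \cite{Ro} proved that the periodicity already holds in the
derived category of the incidence algebra, which is \emph{fractionally
Calabi--Yau}: some power of its Serre functor is a shift.

Chapoton \cite{Ch2} has proposed a general explanation. When combinatorial
objects are counted by a product $\prod_i(N-d_i)/d_i$, they should carry a
partial order whose derived category is the Fukaya--Seidel category of a
quasi-homogeneous singularity of degree $N$ in variables of degrees $d_i$. This
is known for lattice paths in a rectangle, by work of Gottesman \cite{Go} and
Di~Dedda, and Kleinau \cite{Kl} has established the fractional Calabi--Yau
property for Cambrian lattices.

Novelli and Thibon \cite{NT} built a Hopf algebra $\PQSym$ on parking
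functions, which contains $\PBT$, and showed that it is free and cofree. By a
later theorem of Foissy \cite{Foi}, such a Hopf algebra is determined in
characteristic zero by its dimensions, here $(n+1)^{n-1}$. The example of
binary trees suggests looking for a finer structure in a derived category. We
show that the simplest order, the comparison of words letter by letter,
provides one. Write $\D(Q)$ for the derived category of a poset $Q$, $L_b$ for
the chain with $b$ elements, and $\PF_n$, $\PPF_n$ for the posets of parking
functions and of prime parking functions. Our main result
(Theorem~\ref{main}) gives
\begin{equation}\label{intro}
\D(\PF_n)\simeq \D\big(L_{n+1}^{\,n-1}\big),\qquad
\D(\PPF_n)\simeq \D\big(L_{n-1}^{\,n-1}\big),
\end{equation}
and more generally $\D(\PF_{n,b})\simeq\D(L_b^{n-1})$ for rational parking
functions, whenever $n$ and $b$ are coprime. The two sides look quite
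different: $\PF_n$ has $n!$ maximal elements and an action of $\SG_n$, whereas
a product of $n-1$ chains has a maximum and only an action of $\SG_{n-1}$.
Together with a theorem of Futaki and Ueda, this realizes Chapoton's prediction
in full, singularity included, for all rational parking functions.

One consequence can be stated without categories. If $Z$ is the matrix of the
order relation of $\PF_n$, then $(-1)^{n-1}Z\,({}^tZ)^{-1}$ has order $n+2$
for $n\geq2$. Its joint character with $\SG_n$ is given by the $q$-analogue of
the Frobenius characteristic of parking functions which occurs in the theory
of diagonal coinvariants.

The proof rests on a strong form of the cycle lemma, which also applies to
coherent sheaves. Mironov \cite{Mi} considered the problem of cutting the
derived category of $(\PP^{b-1})^n$ into $b$ twists of a single
$\SG_n$-stable subcategory. For $n$ prime to $b$, he solved it when $n=3$ or
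$b=2$, and the case $n=2$ occurs in the work of Rennemo \cite{Re}. We settle
it for all $n$ and $b$ (Corollary~\ref{proj}). The construction works for the
powers of any variety with a rectangular Lefschetz decomposition.

The closest earlier results concern \emph{nondecreasing} parking functions,
that is, Dyck paths. Chapoton, Ladkani and Rognerud \cite{CLR} conjectured that
the product of a lattice of rational Dyck paths by a suitable chain is derived
equivalent to the lattice of all paths in a rectangle. Xing \cite{Xi} built a
tilting complex over a higher Auslander algebra from Serre translates of Dyck
paths, and Pan \cite{Pa} gave a proof of the conjecture which uses a weighted
exchange theorem for these paths. The idea of combining Serre translates with
repetitive algebras is present in \cite{Xi}, and that of cutting a derived
category along a cycle lemma is in Fonarev's work on Grassmannians \cite{Fo}.
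To our knowledge, neither \eqref{intro} nor its numerical consequences had been
observed. The main new tools are the generation theorem of
Section~\ref{sat-sec}, proved by deforming the lengths of the cars, and the
change of slice of Section~\ref{slice-sec}, thanks to which no auxiliary chain
appears in \eqref{intro}. We do not claim any compatibility of these
equivalences with the coproduct of $\PQSym$.

\smallskip
Section~\ref{prelim} collects the background. Section~\ref{cycle} is purely
combinatorial, and contains the two properties of parking functions on which
everything else depends. The main theorem is proved in Section~\ref{der}.
Section~\ref{cox} deals with the symmetric group and the operator induced on
$\PQSym$, and Section~\ref{geo} with Lefschetz decompositions.

\section{Preliminaries}\label{prelim}

\subsection{Notations}

The field $\K$ is algebraically closed, of any characteristic. We set
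$L_b=\{0<1<\cdots<b-1\}$, $\un=(1,\ldots,1)$, and
$[b]_q=1+q+\cdots+q^{b-1}$. Products of posets are ordered componentwise. For
symmetric functions, we use the $\lambda$-ring notation, as in \cite{NT}.

\subsection{Parking functions}

\subsubsection{}
Let $b$ be a positive integer. A \emph{weight of total $b$} is a sequence
$\lambda=(\lambda_1,\ldots,\lambda_n)$ of nonnegative real numbers with sum
$b$. For $A\subseteq\{1,\ldots,n\}$, let $\lambda(A)=\sum_{i\in A}\lambda_i$.
The weight is \emph{generic} if no $\lambda(A)$ belongs to
$\{1,\ldots,b-1\}$. We abbreviate $\{i\mid v_i<y\}$ to $\{v<y\}$.

\begin{definition}
The poset $\PF_\lambda$ of \emph{$\lambda$-parking functions} consists of the
$v\in L_b^n$ such that
\begin{equation}\label{defpf}
\lambda(\{v<y\})\geq y\qquad\text{for } y=1,\ldots,b-1.
\end{equation}
\end{definition}

One may think of cars of lengths $\lambda_i$ which have to fill a street of
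length $b$, car $i$ refusing to park before the point $v_i$. The inequality
\eqref{defpf} holds trivially for $y=0$ and $y=b$. The set $\PF_\lambda$ is an
order ideal of $L_b^n$, and each of its elements has a zero coordinate.

\subsubsection{}
The constant weight $\lambda_i=b/n$ is generic if and only if $n$ and $b$ are
coprime. We then write $\PF_{n,b}$ for $\PF_\lambda$. These are the rational
parking functions of \cite{ALW}.

For $b=n+1$, condition \eqref{defpf} reads $|\{v<y\}|\geq y$, so that adding
$1$ to all letters gives the usual set $\PF_n$. For $b=n-1$, it reads
$|\{v<y\}|>y$, and one gets $\PPF_n$. For example,
\begin{equation}
\PF_{2,3}=\{00,01,10\},\qquad \PF_{3,2}=\{000,001,010,100\}.
\end{equation}

\subsection{Derived categories}

\subsubsection{}
A module over a finite poset $Q$ is a functor from $Q$ to finite-dimensional
vector spaces, and $\D(Q)$ is the bounded derived category of such modules. The
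simple, projective and injective modules $S_x$, $P_x$, $I_x$ have the value
$\K$ on $\{x\}$, $\{y\geq x\}$, $\{y\leq x\}$ respectively, and vanish
elsewhere. The category $\D(Q)$ has a Serre functor $\nu$, characterized by
$\Hom(M,N)^*\simeq\Hom(N,\nu M)$. It is the derived Nakayama functor, and
$\nu P_x=I_x$. Serre functors commute with equivalences.

We write $\Hom^\bullet(M,N)=\bigoplus_i\Hom(M,N[i])$. The external product
$\boxtimes$ from $\D(Q)\times\D(Q')$ to $\D(Q\times Q')$ is exact in each
variable and satisfies the K\"unneth formula for $\Hom^\bullet$. Moreover,
$\nu(M\boxtimes M')\simeq\nu M\boxtimes\nu M'$.

The subcategory \emph{generated} by a family of objects is the smallest
triangulated subcategory containing them and closed under direct summands. A
\emph{semiorthogonal decomposition} $\<\cB_0,\ldots,\cB_{b-1}\>$ of a
triangulated category is a sequence of triangulated subcategories such that
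$\Hom^\bullet(\cB_j,\cB_i)=0$ for $j>i$, and from which every object is
obtained by successive cones.

\subsubsection{}
A linear category $\Gamma$ with finitely many objects and finite-dimensional
morphism spaces is identified with a finite-dimensional algebra, and
$\D(\Gamma)$ is the bounded derived category of its finite-dimensional right
modules. The \emph{repetitive category} $\widehat\Gamma$ has objects $(x,l)$,
with $x$ an object of $\Gamma$ and $l\in\Z$. The space of morphisms from
$(x,l)$ to $(y,l')$ is $\Gamma(x,y)$ if $l'=l$, is $\Gamma(y,x)^*$ if $l'=l+1$,
and is zero otherwise. Composition is given by the bimodule structure of
$\Gamma^*$. We shall need two classical theorems.

\begin{theorem}[Rickard \cite{Ri}, Keller \cite{Ke}]\label{tilt}
Let $T\in\D(Q)$ satisfy $\Hom(T,T[i])=0$ for $i\neq0$, and assume that
$\Gamma={\rm End}(T)$ has finite global dimension. Then the subcategory
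generated by $T$ is equivalent to $\D(\Gamma)$.
\end{theorem}

\begin{theorem}[Happel {\cite[Chapter II]{Ha}}]\label{happel}
If $\Gamma$ has finite global dimension, then $\D(\Gamma)$ is equivalent to the
stable category of finite-dimensional $\widehat\Gamma$-modules.
\end{theorem}

All equivalences are understood to be $\K$-linear and triangulated.

\subsection{Chains}

Let $b\geq2$. In $\D(L_b)$, set $E_x=\nu^xS_0$ for $x\in\Z$. The following
facts are standard.

\begin{lemma}\label{chain}
Any $b$ consecutive objects $E_x$ generate $\D(L_b)$. The space
$\Hom^\bullet(E_x,E_y)$ is zero unless $y-x\equiv0$ or $1$ modulo $b+1$. If
$y-x$ is equal to $0$ or $1$, it is one-dimensional and lies in degree $0$.
\end{lemma}

\begin{proof}
For $x<b-1$, applying $\nu$ to the resolution $P_{x+1}\to P_x$ of $S_x$ gives
$\nu S_x=S_{x+1}[1]$. Also, $\nu S_{b-1}=I_{b-1}=P_0$ and $\nu P_0=S_0$. Hence
\begin{equation}\label{Ex}
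E_x=S_x[x]\ \ (0\leq x<b),\quad E_b=I_{b-1}[b-1],\quad E_{x+b+1}=E_x[b-1].
\end{equation}
Since $\nu$ is an equivalence, it is enough to observe that the simple modules
generate, and to compute $\Hom^\bullet(S_0,E_y)$ for $0\leq y\leq b$. This is
read on the resolution $P_1\to P_0$.
\end{proof}

In particular,
\begin{equation}\label{vanish}
\Hom^\bullet(E_x,E_y)=0\qquad\text{if } 0<x-y<b.
\end{equation}
For $u\in\Z^d$, we set
$E_u=E_{u_1}\boxtimes\cdots\boxtimes E_{u_d}\in\D(L_b^d)$. Then
$\nu E_u\simeq E_{u+\un}$.

\section{Two refinements of the cycle lemma}\label{cycle}

Pollak's proof of the formula $(n+1)^{n-1}$ (see \cite{FR}), a form of the
cycle lemma \cite{DM}, amounts to locating all cars with respect to the first
one, modulo $n+1$. We do the same without reducing, and define
\begin{equation}
U_\lambda=\{(v_2-v_1,\ldots,v_n-v_1)\mid v\in\PF_\lambda\}\subset\Z^{n-1}.
\end{equation}
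For example, the sixteen parking functions of length $3$ give the following
subset of $\Z^2$, with the origin at the center:
\begin{equation}\label{picture}
\begin{matrix}
\cdot&\cdot&\bullet&\bullet&\cdot\\
\cdot&\bullet&\bullet&\bullet&\bullet\\
\cdot&\bullet&\bullet&\bullet&\bullet\\
\bullet&\bullet&\bullet&\bullet&\cdot\\
\bullet&\bullet&\cdot&\cdot&\cdot
\end{matrix}
\end{equation}
Adding a first car of length zero preserves genericity. As
$\PF_{(0,\lambda)}=L_b\times\PF_\lambda$, we have
\begin{equation}\label{zero}
U_{(0,\lambda)}=\bigcup_{r=0}^{b-1}\,(\PF_\lambda-r\un).
\end{equation}

\subsection{Separation}

For constant weights, inequalities of the following kind underlie the
semiorthogonality statements of \cite{Fo,Mi}.

\begin{lemma}\label{pigeon}
Let $\lambda$ be generic, $v,w\in\PF_\lambda$, and $1\leq m\leq b-1$. There is
an index $i$ such that $0<v_i+m-w_i<b$.
\end{lemma}

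\begin{proof}
By genericity, $\lambda(\{v<b-m\})>b-m$ and $\lambda(\{w<m\})>m$. So these two
sets meet, and any $i$ in their intersection will do.
\end{proof}

\begin{definition}
A set $Q\subset\Z^d$ is \emph{$b$-separated} if, for $u,u'\in Q$ and
$\varepsilon\in\{0,1\}^d$, the congruence $u'-u\equiv\varepsilon$ modulo $b+1$
implies $u'-u=\varepsilon$.
\end{definition}

Any subset of $L_b^d$ is $b$-separated, since the coordinates of
$u'-u-\varepsilon$ then lie between $-b$ and $b-1$.

\begin{proposition}\label{sep}
If $\lambda$ is generic of total $b$, then $U_\lambda$ is $b$-separated.
\end{proposition}

\begin{proof}
Let $u,u'$ come from $v,w\in\PF_\lambda$, and suppose that
$u'-u\equiv(\varepsilon_2,\ldots,\varepsilon_n)$. Set $\varepsilon_1=0$, and
choose $m\equiv w_1-v_1$ with $-1\leq m\leq b-1$. All the integers
$v_i+m-w_i+\varepsilon_i$ are then divisible by $b+1$. If $m\geq1$, one of them
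lies between $1$ and $b$ by Lemma~\ref{pigeon}, which is absurd. So $m$ is $0$
or $-1$. These integers then lie between $-b$ and $b$, hence vanish.
Subtracting the first one from the others gives $u'_i-u_i=\varepsilon_i$.
\end{proof}

\subsection{Saturation}\label{sat-sec}

A \emph{line} of $\Z^d$ is obtained by fixing all coordinates but one. A
\emph{$b$-window} of this line is the set of its points whose free coordinate
runs over $b$ given consecutive integers, one of which is $0$.

\begin{definition}
A set $\Sigma\subseteq\Z^d$ is \emph{$b$-saturated} if it contains every line
of which it contains a $b$-window.
\end{definition}

Freeing the coordinates one at a time, we see that a $b$-saturated set
containing the box $L_b^d$ is equal to $\Z^d$.

\begin{theorem}\label{sat}
Let $\lambda$ be generic of total $b$. The only $b$-saturated subset of
$\Z^{n-1}$ containing $U_\lambda$ is $\Z^{n-1}$.
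\end{theorem}

\begin{proof}
We argue by induction on $b$, for all $n$ at once. For $b=1$, the set
$U_\lambda$ is the box. Let $b\geq2$.

\smallskip\noindent\emph{Step 1: deforming the weight.}
A small change of a generic weight does not affect $\PF_\lambda$, so we may
assume that $\lambda_2,\ldots,\lambda_n$ are positive and linearly independent
over $\mathbb Q$. For $0\leq t\leq1$, let $\lambda^t$ be the weight of total
$b$ with $\lambda^t_i=t\lambda_i$ for $i\geq2$. The weight
$\lambda^0=(b,0,\ldots,0)$ is generic and $U_{\lambda^0}=L_b^{n-1}$, so the
theorem holds for it.

Passing to complements, we see that $\lambda^t$ fails to be generic exactly
when $t\lambda(B)\in\{1,\ldots,b-1\}$ for some $B\subseteq\{2,\ldots,n\}$. This
happens for finitely many $t$. For each of them $B$ is unique, by linear
independence. Between two such values, $\PF_{\lambda^t}$ is constant. It is
therefore enough to show that the theorem survives the crossing of one of them.

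Let $\mu=\lambda^t$ be such a critical weight, let $A$ be the complement of
$B$, and set
\begin{equation}
k=\mu(B),\qquad j=\mu(A)=b-k.
\end{equation}
Thus $1\in A$ and $1\leq j,k\leq b-1$. Denote by $\PF^-,U^-$ and $\PF^+,U^+$
the sets attached to slightly smaller and slightly larger values of $t$. By
continuity, $\PF^+\subseteq\PF_\mu$. For $v\in\PF_\mu$, equality can occur in
\eqref{defpf} only if $y=k$ and $\{v<k\}=B$, or if $y=j$ and $\{v<j\}=A$. The
weight of $A$ increases when $t$ decreases, so that
\begin{equation}\label{minus}
v\in\PF_\mu\ \text{ and }\ \{v<k\}\neq B\quad\Longrightarrow\quad v\in\PF^-.
\end{equation}
In the same way,
\begin{equation}\label{plus}
v\in\PF_\mu\ \text{ and }\ \{v<j\}\neq A\quad\Longrightarrow\quad v\in\PF^+.
\end{equation}

Let $\Sigma$ be a $b$-saturated set containing $U^+$. We must prove that it
contains $U^-$, since it is then equal to $\Z^{n-1}$. As
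$\PF^-\subseteq\PF_\mu$ too, by \eqref{plus} it suffices to fix
$v\in\PF_\mu$ with $\{v<j\}=A$, and to show that $u=(v_i-v_1)_{i\geq2}$ lies in
$\Sigma$. We shall prove more: $\Sigma$ contains all the points which have the
same coordinates as $u$ on $A\setminus\{1\}$.

\smallskip\noindent\emph{Step 2: moving the cars of $B$.}
For $x\in\Z^B$, let $\tilde x\in\Z^n$ be equal to $v$ on $A$ and to $x$ on $B$.
Set
\begin{equation}
\Omega=\{x\in\Z^B\mid(\tilde x_i-v_1)_{i\geq2}\in\Sigma\}.
\end{equation}
Our goal is $\Omega=\Z^B$. Let $G=\{0,\ldots,j-1\}$. Since $v_1\in G$, the set
$\Omega$ has the following property.
\begin{itemize}
\item[$(*)$] If $\Omega$ contains the points of a line whose free coordinate
runs over an interval of $b$ integers containing $G$, then it contains the
line.
\end{itemize}
Let $\pi:\Z\to\Z$ contract $\{0,\ldots,j\}$ to $0$, with $\pi(y)=y$ for
$y\leq0$ and $\pi(y)=y-j$ for $y\geq j$. We apply $\pi$ to vectors
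coordinatewise. Let $\beta$ be the restriction of $\mu$ to $B$. By the
uniqueness of $B$, this is a generic weight of total $k<b$. We claim that
\begin{itemize}
\item[(a)] if $\pi(x)\in\PF_\beta-r\un$ with $1\leq r\leq k$, then
$x\in\Omega$;
\item[(b)] if $\pi(x)\in\PF_\beta$ and some $x_i$ is in $G$, then
$x\in\Omega$.
\end{itemize}
Take $r=0$ in case (b). Set $z=\pi(x)+r\un\in\PF_\beta$ and
$w=\tilde x+r\un$. For $i\in A$, we have $w_i=v_i+r$, so that
$r\leq w_i\leq r+j-1$. For $i\in B$, we have $z_i\leq w_i\leq z_i+j$, with
$w_i=z_i$ if $z_i<r$. Hence $w\in L_b^n$, and
\begin{equation}
\{w<y\}\supseteq
\begin{cases}
\{z<y\} &\text{if } y\leq r,\\
\{z<r\}\sqcup\{v<y-r\} &\text{if } r<y\leq r+j,\\
\{z<y-j\}\sqcup A &\text{if } y>r+j.
\end{cases}
\end{equation}
The unions are disjoint, because $z$ is indexed by $B$ and $\{v<j\}=A$. In each
case, the right-hand side has weight at least $y$, so $w\in\PF_\mu$.

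In case (b), the set $\{w<j\}$ meets $B$. In case (a), the equality
$\{w<j\}=A$ would force the zero coordinate of $w$ to be indexed by $A$,
whereas $w_i\geq r\geq1$ on $A$. In both cases $w\in\PF^+$ by \eqref{plus}, and
so $x\in\Omega$.

\smallskip\noindent\emph{Step 3: points with a coordinate in $G$.}
Fix $l\in B$ and $g\in G$. Let $\Sigma'$ be the set of
$c\in\Z^{B\setminus\{l\}}$ such that $\Omega$ contains every $x$ with $x_l=g$
and $\pi(x_i)=c_i$ for $i\neq l$. The preimage under $\pi$ of an interval of
$k$ integers containing $0$ is an interval of $b$ integers containing $G$.
Hence $\Sigma'$ is $k$-saturated, by $(*)$.

Let $z\in\PF_\beta$ and $c_i=z_i-z_l$. Every $x$ as above satisfies
$\pi(x)=z-z_l\un$, so it lies in $\Omega$, by (a) if $z_l\geq1$ and by (b) if
$z_l=0$. Thus $\Sigma'$ contains $U_\beta$, the car $l$ being taken as the
first one. By induction, $\Sigma'=\Z^{B\setminus\{l\}}$. Therefore $\Omega$
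contains all the points having a coordinate in $G$.

\smallskip\noindent\emph{Step 4: the other points.}
The map $\pi$ restricts to a bijection $\Z\setminus G\to\Z$. Let $\rho$ be its
inverse, and set
\begin{equation}
\Sigma''=\{c\in\Z^B\mid\rho(c-\un)\in\Omega\}.
\end{equation}
If $J$ is an interval of $k$ integers containing $-1$, then $\rho(J)\cup G$ is
an interval of $b$ integers. By $(*)$ and Step~3, the set $\Sigma''$ is
therefore $k$-saturated. By (a), it contains $\PF_\beta-r\un$ for
$0\leq r\leq k-1$. The union of these sets is $U_{(0,\beta)}$, by
\eqref{zero}. By induction, $\Sigma''=\Z^B$, and so $\Omega=\Z^B$.
\end{proof}

For example, with $b=4$, a saturated set containing \eqref{picture} contains
the three middle rows. It then contains the four leftmost columns, and finally
all the rows.

\section{The derived category of parking functions}\label{der}

From now on $b\geq2$, the case $b=1$ being trivial.

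\subsection{The algebras $\Lambda(Q)$}

Let $R=\K[\xi_1,\ldots,\xi_d]/(\xi_1^2,\ldots,\xi_d^2)$, with its natural
$\Z^d$-grading. For $Q\subseteq\Z^d$, let $\Lambda(Q)$ be the linear category
with set of objects $Q$ and
\begin{equation}
\Lambda(Q)(u,u')=R_{u'-u},
\end{equation}
composition being the product of $R$. This space is one-dimensional if
$u'-u\in\{0,1\}^d$, and zero otherwise. When $Q$ is finite, the quiver of
$\Lambda(Q)$ has no oriented cycle, so that its global dimension is finite.

\begin{proposition}\label{embed}
If $Q\subset\Z^d$ is finite and $b$-separated, the subcategory of $\D(L_b^d)$
generated by the $E_u$, $u\in Q$, is equivalent to $\D(\Lambda(Q))$.
\end{proposition}

\begin{proof}
Choose nonzero maps $E_x\to E_{x+1}$. Two consecutive ones compose to zero, by
Lemma~\ref{chain}. Applied to the various factors of $E_u$, they commute with
each other, and so define a functor $u\mapsto E_u$ from $\Lambda(Q)$ to
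$\D(L_b^d)$.

By the K\"unneth formula, $\Hom^\bullet(E_u,E_{u'})$ vanishes unless $u'-u$ is
congruent modulo $b+1$ to some $\varepsilon\in\{0,1\}^d$. In that case
$u'-u=\varepsilon$, since $Q$ is separated. The space is then one-dimensional,
lies in degree $0$, and is spanned by the image of $\xi^\varepsilon$.
Theorem~\ref{tilt} applies to $T=\bigoplus_{u\in Q}E_u$.
\end{proof}

\begin{corollary}\label{ideal}
Let $Q$ be an order ideal of $L_b^d$. Extension by zero identifies $\D(Q)$ with
the subcategory generated by the $E_u$, $u\in Q$, and
$\D(Q)\simeq\D(\Lambda(Q))$.
\end{corollary}

\begin{proof}
Extension by zero is exact, fully faithful on modules, and sends injectives to
injectives. It is therefore fully faithful on derived categories. Its image
consists of the complexes whose cohomology is supported on $Q$. It is generated
by the $S_u$, $u\in Q$, which are shifts of the $E_u$ by \eqref{Ex}. Finally,
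$Q$ is $b$-separated.
\end{proof}

This corollary is an instance of Koszul duality.

\subsection{Slices}\label{slice-sec}

\begin{definition}
A finite set $Q\subset\Z^d$ is a \emph{slice} if the conditions $v,w\in Q$,
$m\in\Z$ and $w-v+m\un\in\{0,1\}^d$ imply $m\in\{0,1\}$.
\end{definition}

\begin{proposition}\label{slice}
If two slices satisfy $Q+\Z\un=Q'+\Z\un$, then
$\D(\Lambda(Q))\simeq\D(\Lambda(Q'))$.
\end{proposition}

\begin{proof}
By Theorem~\ref{happel}, it suffices to identify the repetitive category of
$\Lambda(Q)$ with $\Lambda(Q+\Z\un)$. We send $(v,l)$ to $v+l\un$. This is
injective: if $v,w\in Q$ and $w-v=k\un$, then both $-k$ and $1-k$ belong to
$\{0,1\}$, so $k=0$.

The morphisms from $v+l\un$ to $w+l'\un$ vanish unless $l'-l\in\{0,1\}$. For
$l'=l$, they form the space $R_{w-v}$. For $l'=l+1$, they form the space
$R_{\un-(v-w)}$. The latter is identified with $(R_{v-w})^*$ by the pairing
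which sends $(f,g)$ to the coefficient of $\xi_1\cdots\xi_d$ in $fg$. This
pairing is nondegenerate, symmetric and associative, so the identification
respects composition on both sides.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{main}
For every generic weight $\lambda=(\lambda_1,\ldots,\lambda_n)$ of total $b$,
\begin{equation}
\D(\PF_\lambda)\simeq\D(L_b^{n-1}).
\end{equation}
In particular, this holds for $\PF_{n,b}$ whenever $n$ and $b$ are coprime, for
$\PF_n$ with $b=n+1$, and for $\PPF_n$ with $b=n-1$.
\end{theorem}

\begin{proof}
The set $\PF_\lambda$ is a slice. Indeed, let $w-v+m\un\in\{0,1\}^n$. A zero
coordinate of $w$ gives $m\geq0$, and a zero coordinate of $v$ gives $m\leq1$.
The set
\begin{equation}
\{0\}\times U_\lambda=\{v-v_1\un\mid v\in\PF_\lambda\}
\end{equation}
is also a slice, as one sees on the first coordinate, and the two sets have the
same translates under $\Z\un$. Since
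$\Lambda(\{0\}\times U_\lambda)=\Lambda(U_\lambda)$, Corollary~\ref{ideal} and
Proposition~\ref{slice} give
\begin{equation}
\D(\PF_\lambda)\simeq\D(\Lambda(\PF_\lambda))\simeq\D(\Lambda(U_\lambda)).
\end{equation}
By Propositions~\ref{sep} and~\ref{embed}, the last category is equivalent to
the subcategory $\mathcal T$ of $\D(L_b^{n-1})$ generated by the $E_u$,
$u\in U_\lambda$.

Let $\Sigma=\{u\in\Z^{n-1}\mid E_u\in\mathcal T\}$. Any $b$ consecutive $E_x$
generate $\D(L_b)$, and $\boxtimes$ is exact in each variable, so $\Sigma$ is
$b$-saturated. By Theorem~\ref{sat}, $\Sigma=\Z^{n-1}$. Hence $\mathcal T$
contains all the simple modules, and $\mathcal T=\D(L_b^{n-1})$.
\end{proof}

For example, $\PPF_3$ is a quiver of type $D_4$, and we recover its classical
equivalence with the commutative square. More generally, taking $b=2$ and
$n=2k+1$, the subsets with at most $k$ elements of a set with $2k+1$ elements
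form a poset derived equivalent to the Boolean lattice of rank $2k$.

\subsection{The Serre functor}

\begin{corollary}\label{fcy}
For generic $\lambda$, the category $\D(\PF_\lambda)$ is fractionally
Calabi--Yau:
\begin{equation}
\nu^{b+1}\simeq[(n-1)(b-1)].
\end{equation}
In particular, $\nu^{n+2}\simeq[n(n-1)]$ on $\D(\PF_n)$. For $\K=\mathbb C$ and
$n\geq2$, the category $\D(\PF_\lambda)$ is equivalent to the derived
Fukaya--Seidel category of $x_1^{b+1}+\cdots+x_{n-1}^{b+1}$.
\end{corollary}

\begin{proof}
Both properties are known for $\D(L_b^{n-1})$. The relation
$\nu^{b+1}\simeq[b-1]$ for $L_b$ holds at the level of complexes of bimodules
\cite{MY}, so it passes to tensor powers. Futaki and Ueda \cite{FU} identify
the derived Fukaya--Seidel category of $\sum_ix_i^{p_i}$ with the derived
category of the tensor product of the path algebras of types $A_{p_i-1}$.
\end{proof}

In the terminology of \cite{Ch2}, the Weight of $\PF_{n,b}$ is thus
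$(1,\ldots,1;b+1)$, with $n-1$ ones.

\section{The Coxeter transformation of $\PQSym$}\label{cox}

\subsection{Pollak's decomposition}

The equivalence of Theorem~\ref{main} singles out the first car. Here is a
statement which treats all cars alike.

\begin{theorem}\label{pollak}
Let $\lambda$ be generic, and let $\cP\subset\D(L_b^n)$ be the image of
$\D(\PF_\lambda)$ under extension by zero. There is a semiorthogonal
decomposition
\begin{equation}
\D(L_b^n)=\<\cP,\nu\cP,\ldots,\nu^{b-1}\cP\>.
\end{equation}
\end{theorem}

\begin{proof}
The subcategory $\nu^m\cP$ is generated by the $E_{v+m\un}$,
$v\in\PF_\lambda$. For $1\leq m\leq b-1$ and $v,w\in\PF_\lambda$,
Lemma~\ref{pigeon} and \eqref{vanish} give $\Hom^\bullet(E_{v+m\un},E_w)=0$.
Thus the $E_{v+m\un}$ with $0\leq m<b$, ordered by $m$ and then
lexicographically, form an exceptional collection. Their iterated cones
therefore form a subcategory $\mathcal T$ which is closed under direct
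summands. The set of $u$ such that $E_{u+(b-1)\un}\in\mathcal T$ is
$b$-saturated and contains $U_{(0,\lambda)}$. By Theorem~\ref{sat}, it is
$\Z^n$.
\end{proof}

\subsection{Characters}

Let $n\geq2$ be prime to $b$, and let $V$ be the complexified Grothendieck
group of $\D(\PF_{n,b})$. With its basis of simple modules, this is the
permutation representation of $\SG_n$ on $\PF_{n,b}$. Let $Z$ be the matrix
with $Z_{vw}=1$ if $v\leq w$, and $0$ otherwise. Since $\nu P_v=I_v$, the Serre
functor acts on $V$ by $\nu_V=Z\,({}^tZ)^{-1}$. We set
\begin{equation}
\theta=(-1)^{n-1}\nu_V.
\end{equation}
Up to sign, this is the Coxeter transformation. It commutes with $\SG_n$.

\begin{theorem}\label{char}
The operator $\theta$ has order $b+1$. Let $\zeta$ be a primitive $(b+1)$th
root of unity, and $q=\zeta^d$. If $\sigma\in\SG_n$ has cycles of lengths
$l_1,\ldots,l_r$, then
\begin{equation}\label{trace}
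\tr(\sigma\theta^d)=\frac{q^{n-1}}{[b]_q}\prod_{i=1}^r\,[b]_{q^{l_i}}.
\end{equation}
Equivalently, the class function $\sigma\mapsto\tr(\sigma\theta^d)$ has
Frobenius characteristic
\begin{equation}\label{frob}
q^{n-1}\,\frac{h_n([b]_qX)}{[b]_q}.
\end{equation}
\end{theorem}

\begin{proof}
Each Grothendieck group carries the Euler form
$\<M,N\>=\sum_i(-1)^i\dim\Hom(M,N[i])$. It is nondegenerate, and it determines
the Serre operator through $\<x,y\>=\<y,\nu x\>$.

Let $W$ be the complexified Grothendieck group of $\D(L_b)$, with basis
$e_m=[E_m]$, $0\leq m<b$. Then $\<e_m,e_{m'}\>$ is $1$ if $m'-m\in\{0,1\}$, and
$0$ otherwise. Extension by zero induces an equivariant isometric map
$\iota:V\to W^{\otimes n}$. Define $\Psi:V\otimes W\to W^{\otimes n}$ by
\begin{equation}
\Psi(x\otimes e_m)=\nu^m\,\iota(\nu_V^{-m}x).
\end{equation}
The number $\<\Psi(x\otimes e_m),\Psi(y\otimes e_{m'})\>$ vanishes for $m'<m$
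by Theorem~\ref{pollak}. By Serre duality, it also vanishes for $m'>m+1$. It is
$\<x,y\>$ for $m'=m$. For $m'=m+1$, it is
\begin{equation}
\<\iota\nu_V^{-m}x,\nu\iota\nu_V^{-m-1}y\>
=\<\nu_V^{-m-1}y,\nu_V^{-m}x\>=\<y,\nu_Vx\>=\<x,y\>.
\end{equation}
So $\Psi$ is isometric, hence injective, and it is onto by
Theorem~\ref{pollak}. It therefore intertwines $\nu_V\otimes\nu_W$ with
$\nu_W^{\otimes n}$. It commutes with $\SG_n$, which acts trivially on the
factor $W$ of the source.

Set $\tau=-\nu_W$. Then $\theta\otimes\tau$ corresponds to $\tau^{\otimes n}$.
By \eqref{Ex}, $\tau$ is the companion matrix of $1+t+\cdots+t^b$ on the basis
of simple modules. Hence $\tr\tau^d=q[b]_q$, which is $b$ or $-1$ and is never
zero. Now
\begin{equation}
\tr(\sigma\theta^d)\,\tr(\tau^d)=\prod_{i=1}^r\tr(\tau^{dl_i})
\end{equation}
gives \eqref{trace}. From $\tau^{b+1}=1$ we get $\theta^{b+1}=1$. For
$0<d\leq b$, the trace of $\theta^d$ is $(-1)^{n-1}$, so $\theta^d\neq1$.
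\end{proof}

At $q=1$ and $b=n\pm1$, formula \eqref{frob} gives back the characteristics of
$\PF_n$ and $\PPF_n$ used in \cite{NT}. For $b=n+1$ and $q$ an indeterminate,
it is Haiman's formula for the diagonal coinvariants at $t=1/q$ \cite{Hai}, up
to a power of $q$ and the sign character.

\subsection{The Catalan subalgebra}

For $b=n+1$, we identify $V$ with $\PQSym_n$ by $[S_v]=\F_{v+\un}$. For
example,
\begin{equation}
\theta\F_{11}=\F_{11}+\F_{12}+\F_{21},\quad
\theta\F_{12}=-\F_{11}-\F_{12},\quad
\theta\F_{21}=-\F_{11}-\F_{21},
\end{equation}
and $\theta^4=1$. In degrees $3$ and $4$, the characteristic polynomials of
$\theta$ are $(t^5-1)^3(t-1)$ and $(t^6-1)^{21}/(t-1)$.

The component $\CQSym_n$ of the Catalan subalgebra of \cite{NT} is the space of
$\SG_n$-invariants of $\PQSym_n$, so it is stable under $\theta$. On the other
side, the binary trees which index the basis of $\PBT_n$ can be drawn as
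triangulations of an $(n+2)$-gon.

\begin{corollary}
The operator $\zeta^3\theta$ on $\CQSym_n$ is conjugate to the rotation of
triangulations, acting on $\PBT_n$.
\end{corollary}

\begin{proof}
Set $X=1$ in \eqref{frob}. Since $q^{n+2}=1$, the trace of $(\zeta^3\theta)^d$
on $\CQSym_n$ is the $q$-Catalan number $h_n([n+1]_q)/[n+1]_q$ at $q=\zeta^d$.
By \cite[Theorem 7.1]{RSW}, this is the number of triangulations fixed by the
$d$th power of the rotation.
\end{proof}

\section{Lefschetz decompositions of powers}\label{geo}

\subsection{The general construction}

Let $Y$ be a smooth complex projective variety with a line bundle
$\mathcal O(1)$, and let $\D(Y)$ be its bounded derived category of coherent
sheaves. A \emph{rectangular Lefschetz decomposition of length $b$}, in the
sense of Kuznetsov, is a semiorthogonal decomposition
\begin{equation}\label{lef}
\D(Y)=\<\cB,\cB(1),\ldots,\cB(b-1)\>.
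\end{equation}
We endow $Y^n$ with the line bundle $\mathcal O(1,\ldots,1)$. For $u\in\Z^n$,
let $\cB_u\subset\D(Y^n)$ be generated by the objects
$F_1(u_1)\boxtimes\cdots\boxtimes F_n(u_n)$ with $F_i\in\cB$. When $u$ runs
over a translate of $L_b^n$ in lexicographic order, the $\cB_u$ form a
semiorthogonal decomposition of $\D(Y^n)$ into admissible subcategories
\cite[Theorem 5.8]{Ku}.

\begin{theorem}\label{power}
Assume \eqref{lef}, and let $n$ be prime to $b$. The subcategory $\cP$
generated by the $\cB_v$, $v\in\PF_{n,b}$, is stable under $\SG_n$, and
\begin{equation}
\D(Y^n)=\<\cP,\cP(1),\ldots,\cP(b-1)\>.
\end{equation}
\end{theorem}

\begin{proof}
Stability is clear. We have $\Hom^\bullet(\cB(x),\cB(y))=0$ for $0<x-y<b$. By
Lemma~\ref{pigeon} and the K\"unneth formula, the $\cB_{v+m\un}$ with
$v\in\PF_{n,b}$ and $0\leq m<b$ are semiorthogonal, when ordered by $m$ and
then lexicographically. Their iterated cones thus form an admissible
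subcategory $\mathcal T$, which is closed under direct summands.

Any $b$ consecutive twists of $\cB$ generate $\D(Y)$. Hence the set of $u$ such
that $\cB_{u+(b-1)\un}\subseteq\mathcal T$ is $b$-saturated. It contains
$U_{(0,\lambda)}$ for the constant weight $\lambda$, so it is $\Z^n$ by
Theorem~\ref{sat}. Therefore $\mathcal T=\D(Y^n)$.
\end{proof}

\subsection{Projective spaces}

\begin{corollary}\label{proj}
The variety $(\PP^{b-1})^n$ has a rectangular Lefschetz decomposition of length
$b$ with $\SG_n$-stable components if and only if $n$ and $b$ are coprime. In
this case, the line bundles
\begin{equation}
\mathcal O(v_1+m,\ldots,v_n+m),\qquad v\in\PF_{n,b},\quad 0\leq m<b,
\end{equation}
form a full exceptional collection.
\end{corollary}

\begin{proof}
If $n$ and $b$ are coprime, apply Theorem~\ref{power} to Beilinson's collection
$\mathcal O,\ldots,\mathcal O(b-1)$.

Conversely, let $\cP$ be the first component of such a decomposition. The
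Grothendieck group of $(\PP^{b-1})^n$ is $(\Z^b)^{\otimes n}$. As an
$\SG_n$-module, it is a sum of $b$ copies of that of $\cP$. A permutation with
$r$ cycles therefore acts on the latter by an integer matrix of trace
$b^{r-1}$. Let $p$ be a prime divisor of $n$, and $\sigma$ an $n$-cycle. Then
$\sigma^p$ has $p$ cycles. Since $\tr M^p\equiv\tr M$ modulo $p$ for every
integer matrix $M$, we get $b^{p-1}\equiv1$, so that $p$ does not divide $b$.
\end{proof}

For example, the derived category of $(\PP^n)^n$ splits into $n+1$ twists of a
subcategory generated by $(n+1)^{n-1}$ line bundles, one for each parking
function of length $n$.

\begin{thebibliography}{99}
\footnotesize

\bibitem{ALW} D. Armstrong, N. Loehr and G. Warrington, \emph{Rational parking
functions and Catalan numbers}, Ann. Comb. 20 (2016), 21--58.

\bibitem{Ch1} F. Chapoton, \emph{On the Coxeter transformations for Tamari
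posets}, Canad. Math. Bull. 50 (2007).

\bibitem{Ch2} F. Chapoton, \emph{Posets and fractional Calabi--Yau categories},
Math. Res. Rep. 6 (2025), 1--16.

\bibitem{CLR} F. Chapoton, S. Ladkani and B. Rognerud, \emph{On derived
equivalences for categories of generalized intervals of a finite poset},
preprint, 2018.

\bibitem{DM} A. Dvoretzky and Th. Motzkin, \emph{A problem of arrangements},
Duke Math. J. 14 (1947).

\bibitem{FR} D. Foata and J. Riordan, \emph{Mappings of acyclic and parking
functions}, Aequationes Math. 10 (1974).

\bibitem{Foi} L. Foissy, \emph{Free and cofree Hopf algebras}, J. Pure Appl.
Algebra 216 (2012).

\bibitem{Fo} A. Fonarev, \emph{Minimal Lefschetz decompositions of the derived
categories for Grassmannians}, Izv. Math. 77 (2013).

\bibitem{FU} M. Futaki and K. Ueda, \emph{Homological mirror symmetry for
Brieskorn--Pham singularities}, Selecta Math. 17 (2011).

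\bibitem{Go} T. Gottesman, \emph{Fractionally Calabi--Yau lattices that tilt to
higher Auslander algebras of type A}, arXiv:2406.09148.

\bibitem{Hai} M. Haiman, \emph{Conjectures on the quotient ring by diagonal
invariants}, J. Algebraic Combin. 3 (1994), 17--76.

\bibitem{Ha} D. Happel, \emph{Triangulated categories in the representation
theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser.
119, Cambridge, 1988.

\bibitem{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm.
Sup. 27 (1994).

\bibitem{Kl} M. Kleinau, \emph{Cambrian lattices are fractionally Calabi--Yau
via 2-cluster combinatorics}, arXiv:2603.23354.

\bibitem{Ku} A. Kuznetsov, \emph{Base change for semiorthogonal
decompositions}, Compos. Math. 147 (2011).

\bibitem{Mi} M. Mironov, \emph{Lefschetz exceptional collections in
$S_k$-equivariant categories of $(\PP^n)^k$}, Eur. J. Math. 7 (2021).

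\bibitem{MY} J. Miyachi and A. Yekutieli, \emph{Derived Picard groups of
finite-dimensional hereditary algebras}, Compositio Math. 129 (2001).

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon, \emph{Hopf algebras and dendriform
structures arising from parking functions}, Fund. Math. 193 (2007), 189--241.

\bibitem{Pa} S. Pan, \emph{Relative tilting, interlacing categories and
rational Dyck posets}, arXiv:2608.06696.

\bibitem{RSW} V. Reiner, D. Stanton and D. White, \emph{The cyclic sieving
phenomenon}, J. Combin. Theory Ser. A 108 (2004).

\bibitem{Re} J. V. Rennemo, \emph{The homological projective dual of
${\rm Sym}^2\,\PP(V)$}, Compos. Math. 156 (2020).

\bibitem{Ri} J. Rickard, \emph{Morita theory for derived categories}, J. London
Math. Soc. 39 (1989).

\bibitem{Ro} B. Rognerud, \emph{The bounded derived categories of the Tamari
lattices are fractionally Calabi--Yau}, Adv. Math. 389 (2021).

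\bibitem{Xi} W. Xing, \emph{Replicated algebras derived equivalent to higher
Auslander algebras of type $\mathbb A$}, arXiv:2511.22655.

\end{thebibliography}
\end{document}
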